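# Over-the-Air Computation in Dense Gaussian Sensor Networks: The Limiting Distortion and the Number of Components per Channel Use

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ sensors that observe independent Gaussian processes and share a Gaussian multiple access channel to a collector, which must reconstruct the normalized sum of the processes. The channel may be used $\kappa$ times per realization, and each sensor has power $P$. The cut-set bound allows the distortion to vanish whenever $NP\to\infty$. We show that in general it does not, and we find its limit. If $P\to\infty$ and $P=N^{\beta+o(1)}$, each channel use carries exactly $2+\beta$ Karhunen–Loève components, and the distortion converges to the sum of the remaining eigenvalues. If $P\to0$, uncoded transmission is asymptotically optimal for every bandwidth, and a channel use carries at most one component. At fixed power, the distortion vanishes if and only if the rank of the process is at most $\kappa$. For a scalar source with $\kappa\le 1/2$, we also find the exact decay exponent of the distortion. The converses allow arbitrary block lengths and nonlinear encoders. They rest on an entropy growth inequality and on a dimension-free entropic central limit theorem.

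## 1 Introduction

A collector in a large wireless network often needs only the sum of what its nodes have measured. Averaging sensor readings and aggregating model updates [5] are two examples. Since the wireless medium adds simultaneous transmissions, the channel itself can form this sum. If the data have more dimensions than there are channel uses, however, some dimensions must share a channel use or be dropped. We ask how many can share one when the number of nodes is large.

Nazer and Gastpar [2] posed the problem of computing a sum of independent Gaussian sources over a Gaussian multiple access channel. With one channel use per source symbol, uncoded transmission meets the cut-set bound. For bandwidth expansion they gave a lattice scheme that leaves a gap to that bound. A Gaussian process has infinitely many components in general, so our problem is one of bandwidth compression. To our knowledge, the optimal distortion under bandwidth compression was open even in the limit of many nodes, and no lower bound was known that stays positive in that limit when the total power grows.

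Gastpar and Vetterli [3] and Gastpar [4] considered noisy observations of a common source. They showed that uncoded transmission is optimal, in order or exactly, when the bandwidth suffices to give each source its own channel dimension. Lee, Barnes and Özgür [6] studied the related estimation problem and obtained lower bounds with a logarithmic loss. In the Gaussian location model, our first converse replaces that logarithm by a constant.

Liu and Ulukus [1] studied cooperating sensors that sample one field. They expand the field into Karhunen–Loève components and determine how far down the spectrum the network can reach, using quantization together with analog addition in the channel. In their network the number of components reached grows logarithmically with the power and the number of sensors, in agreement with the cut-set bound. Following them, we state our results in terms of the Karhunen–Loève spectrum, but for computation, which they do not consider. The cut-set bound again permits a logarithmic number of components, but the true number stays bounded.

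The reason is that a sum of $N$ independent signals cannot reveal its most significant digits alone. Each component that the collector learns adds $\frac12\log N$ nats to the entropy of the received signal, even at modest accuracy. The received signal has about $\frac{2+\beta}{2}\log N$ nats of room per channel use. Earlier converses also charge for information that the receiver does not want, notably Wagner's bound for linear functions of two sources [7] and the relay bound of Wu and Özgür [8]. We give a scheme that fills the available room when $P\to\infty$. When $P\to0$, much of the room is unusable, and a second converse is needed. We credit the ingredients of each argument where it appears.

## 2 System Model

Sensor $i$, $i=1,\dots,N$, observes a zero-mean Gaussian process $S_i(t)$, $0\le t\le1$, with a continuous autocorrelation function. The processes are independent and identically distributed across sensors. The collector wants
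$$S(t)=N^{-1/2}\sum_{i=1}^N S_i(t),$$
which has the same law as each $S_i$.

A code operates on $n$ independent realizations and uses the channel $k\le\kappa n$ times, where $\kappa>0$ is fixed. Sensor $i$ maps its $n$ observations, and possibly private randomness, to $V_i\in\mathbb R^k$ with $E|V_i|^2\le kP$. The sensors do not hear each other and there is no feedback. The collector receives
$$Y=\sum_{i=1}^N V_i+Z,\qquad Z\sim\mathcal N(0,I_k).$$
The distortion is $E\int_0^1(S(t)-\hat S(t))^2dt$, averaged over the $n$ realizations. We write $D_N$ for its infimum over all $n$ and all codes. The power $P$ may depend on $N$.

Logarithms are natural, $|\cdot|$ is the Euclidean norm, and $\|X\|^2=E|X|^2$. We write $H_N=\sum_{m=1}^N1/m$.

## 3 The Spectral Tail and Uncoded Transmission

Let $\lambda_1\ge\lambda_2\ge\cdots\ge 0$ be the Karhunen–Loève eigenvalues of the process, with $\lambda_1>0$. Define
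$$\lambda(u)=\lambda_{\lceil u\rceil},\qquad \tau(x)=\int_x^\infty\lambda(u)\,du .$$
Thus $\tau(x)$ is the distortion left when the collector knows the $x$ strongest components per realization and nothing else.

For an integer $J$, let $X_i\in\mathbb R^\nu$, $\nu=nJ$, contain the first $J$ standardized coefficients of all $n$ realizations at sensor $i$. It is a standard Gaussian vector, and the pairs $(X_i,V_i)$ are independent. The corresponding coefficients of $S$ are
$$W=N^{-1/2}\sum_iX_i .$$
Let $\Lambda$ be the diagonal matrix of their eigenvalues, and let $\Delta=E\,\mathrm{Cov}(W|Y)$. Every code has distortion at least $\mathrm{tr}(\Lambda\Delta)/n$.

In uncoded transmission, each sensor sends scaled versions of its $k$ strongest coefficients. With the best power allocation [9] and total power $\Pi=NP$, the distortion as $n\to\infty$ is
$$D_{\rm lin}(\Pi)=\min\left\{\int_0^\infty\frac{\lambda(u)}{1+\pi(u)}\,du:\ \pi\ge0,\ \ \pi=0\text{ on }(\kappa,\infty),\ \ \int\pi\le\kappa\Pi\right\}.$$
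Note that $D_{\rm lin}(\Pi)\to\tau(\kappa)$ as $\Pi\to\infty$.

The cut-set bound evaluates the distortion-rate function of the process at the rate $\frac\kappa2\log(1+NP)$. It tends to zero whenever $NP\to\infty$. For $\lambda_j\sim j^{-x}$, it is of order $(\log NP)^{1-x}$ [1].

## 4 A Lower Bound on the Achievable Distortion

### 4.1 Arbitrary Power

We add the sensors to the received signal one at a time and track its entropy.

**Lemma 1.** *Let $(X_i,V_i)$, $i=1,\dots,N$, be independent pairs, with $X_i$ standard Gaussian in $\mathbb R^\nu$ and $\sum_iE|V_i|^2\le NkP$. Let $x=\|E[W|Y]\|^2$. Then*
$$\nu\log\frac{\nu}{\nu-x}+x\,(H_N-1)\le k\log(N+N^2P).\tag{1}$$
*In particular, $x\le k\,d_N$, where $d_N=\log(N+N^2P)/H_N$.*

The proof is in Appendix 9.2. It uses the variance drop argument of [10, 11]. For related results on the entropy growth of discrete sums, see [12].

The quantity $x$ counts the components that the collector learns, so Lemma 1 gives the following bound, proved in Appendix 9.3.

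**Theorem 1.** *For all $N$ and $P$, we have $D_N\ge\tau(\kappa d_N)$.*

### 4.2 Small and Bounded Power

If $P=N^\beta$ with $-1<\beta<0$, then $d_N\to2+\beta>1$, and Theorem 1 is not tight. In this range a single sensor lies below the noise level. The next lemma shows that a sum of such signals is nearly Gaussian in entropy, once a small amount of information about each of them is revealed. Put
$$\delta(p)=44\,p^{1/20},\qquad p_0=2^{-230}.$$
We have made no attempt to optimize these constants. What matters is that they depend on neither the dimension nor $N$.

**Lemma 2.** *Let $(V_i,O_i)$, $i=1,\dots,N$, be independent pairs, with $V_i\in\mathbb R^k$ square integrable. Suppose that*
$$\frac1N\sum_i\mathrm{tr}\,E\,\mathrm{Cov}(V_i|O_i)\le pk,\qquad 0<p\le p_0 .$$
*Then there are variables $G_i$, each containing $O_i$ and generated from $(V_i,O_i)$ with independent randomness, such that*
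$$\frac1N\sum_iI(V_i;G_i|O_i)\le\delta(p)k,\tag{2}$$
$$h\Big(\sum_iV_i+Z\,\Big|\,G\Big)\ge\frac12\log\det\Big(2\pi e\Big(I+\sum_iE\,\mathrm{Cov}(V_i|G_i)\Big)\Big)-\delta(p)k.\tag{3}$$
*Here $G=(G_1,\dots,G_N)$, and $Z$ is an independent standard Gaussian vector.*

The proof is in Appendices 9.4 and 9.5. Conditioning on noisy Gaussian observations to regularize a law is an idea from stochastic localization [13, 14]. High-dimensional central limit theorems based on it appear in [15], with errors that depend on the dimension. We need an error per dimension that is uniform in the block length, for arbitrary encoders. We obtain it by letting all sensors of a group reuse the same channel noise, and then treating that group as additional noise for the others.

**Theorem 2.**

*(a) For every $\epsilon>0$ there are $p>0$ and $N_0$ such that $D_N\ge D_{\rm lin}(NP)-\epsilon$ whenever $P\le p$ and $N\ge N_0$.*

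*(b) If $\tau(\kappa)>0$, then $\liminf_{N\to\infty}D_N>0$ for every fixed $P$.*

The proof is in Appendix 9.6.

## 5 An Upper Bound on the Achievable Distortion

Our scheme has two layers. Each sensor quantizes $q$ coefficients to integers and applies a common linear map into $\mathbb R^k$. It then adds $k$ further coefficients in analog form at very low amplitude. The collector decodes the integer sums, subtracts them, and reads the analog sums from the remainder.

Superposing digital and analog layers is classical [17], and decoding sums of lattice points is the method of [2]. Packing more than $k$ integer streams into $k$ dimensions by a generic linear map is the device of real interference alignment [18].

**Lemma 3.** *Fix $k\ge1$.*

*(a) With $k$ channel uses, the collector can estimate $2k$ coordinates of $W$, each with a mean squared error that tends to zero as $P\to\infty$, uniformly in $N$.*

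*(b) Suppose that $P=N^{\beta+o(1)}$, and that an integer $q>k$ and a number $r>0$ satisfy*
$$2kr+(q-k)(1+r)<k\beta.\tag{4}$$
*For large $N$, with $k$ channel uses, the collector can estimate $q+k$ coordinates of $W$, each with mean squared error at most $2N^{-r}$.*

Applying the scheme to the strongest components gives the following theorem. Both proofs are in Appendix 9.7.

**Theorem 3.** *We always have $D_N\le D_{\rm lin}(NP)$. Moreover,*
$$\limsup_{P\to\infty}\ \sup_N D_N\le\tau(2\kappa).$$
*If $P=N^{\beta+o(1)}$ with $\beta>0$, then $\limsup_{N\to\infty}D_N\le\tau((2+\beta)\kappa)$.*

## 6 Comparison of the Lower and Upper Bounds

### 6.1 The Limiting Distortion

We have $d_N\to2+\beta$ when $P=N^{\beta+o(1)}$ with $\beta\ge0$, and $\tau$ is continuous. Theorems 1–3 therefore give our main result.

**Theorem 4.** *Let $N\to\infty$.*

*(i) If $P\to\infty$ and $\log P/\log N\to\beta\in[0,\infty)$, then*
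$$D_N\to\tau\big((2+\beta)\kappa\big).$$

*(ii) If $P\to0$, then $D_N-D_{\rm lin}(NP)\to0$. In particular, $D_N\to\tau(\kappa)$ if also $NP\to\infty$.*

*(iii) If $P$ is fixed, then*
$$\tau(2\kappa)\le\liminf D_N\le\limsup D_N\le\tau(\kappa),$$
*and $D_N\to0$ if and only if $\tau(\kappa)=0$. The lower and upper limits both tend to $\tau(2\kappa)$ as $P\to\infty$, and to $\tau(\kappa)$ as $P\to0$.*

When the power is large, each channel use carries $2+\beta$ components, and coding is strictly better than uncoded transmission unless $\tau(\kappa)=0$. When the power is small, coding gains nothing in the limit. This includes the case of a constant total power. The number of components per channel use thus rises from one to two as the individual power passes through the noise level.

For example, take Brownian motion with $\kappa=1$, so that $\lambda_j=(j-\frac12)^{-2}\pi^{-2}$.

| Individual power $P$ | $\lim D_N$ | Cut-set bound |
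|---|---|---|
| $N^{-1/2}$ | $\tau(1)\approx0.0947$ | $\Theta(1/\log N)$ |
| $\log N$ | $\tau(2)\approx0.0497$ | $\Theta(1/\log N)$ |
| $N$ | $\tau(3)\approx0.0335$ | $\Theta(1/\log N)$ |

### 6.2 The Decay Exponent for a Scalar Source

Let $\lambda_1=1$ and $\lambda_j=0$ for $j>1$, which is the source model of [2]. By Theorem 4, if $P\to\infty$ with exponent $\beta$, the distortion vanishes exactly when $\kappa\ge1/(2+\beta)$. If $P$ is bounded and $NP\to\infty$, it vanishes exactly when $\kappa\ge1$. For $\kappa\le1/2$ we can also say how fast it vanishes.

**Theorem 5.** *For the scalar source, let $\kappa\le1/2$ and $P=N^{\beta+o(1)}$ with $\kappa(2+\beta)>1$. Then*
$$D_N=N^{-(\kappa(2+\beta)-1)+o(1)}.$$

The proof is in Appendix 9.8. The cut-set bound is $(1+NP)^{-\kappa}$, which is too small by a factor $N^{1-\kappa+o(1)}$.

## 7 Further Remarks

The converses use only the sum of the powers, so all results hold under a total power constraint $NP$.

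Lemma 1 also applies when the sensors observe a common parameter in noise.

**Corollary 1.** *Let $\vartheta\sim\mathcal N(0,\sigma^2I_\nu)$, and let sensor $i$ observe $\vartheta+X_i$, where the $X_i$ are independent standard Gaussian vectors. With $k$ channel uses at average power $P$, every scheme satisfies*
$$E|\hat\vartheta-\vartheta|^2\ge\frac{\nu^2}{\nu/\sigma^2+Nk\,d_N}.$$

The proof is in Appendix 9.9. The bound of [6] has a factor of order $\log(1+NP)$ in place of $d_N$. For polynomially bounded power and fixed $\sigma$, the corollary shows that an error within a constant factor of the centralized error $\nu/N$ requires $k$ to be of order $\nu$. Uncoded transmission uses $k=\nu$, so coding can save at most a constant factor in bandwidth.

We have not determined the exact limit at a fixed finite power, where Theorem 4(iii) gives bounds and the condition for vanishing distortion. Nor have we determined the exponent of Theorem 5 for $\kappa>1/2$. Both converses use the independence of the transmitted signals, so they do not cover feedback or communication between sensors.

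## 8 Conclusions

We found the limiting distortion of over-the-air computation of a sum of Gaussian processes, for every bandwidth and every eigenvalue sequence, when the individual power vanishes or grows at most polynomially without bound. With growing power, a channel use carries $2+\beta$ Karhunen–Loève components, and a hybrid of integer and analog transmission is asymptotically optimal. With vanishing power, uncoded transmission is asymptotically optimal. For a process of infinite rank, the distortion stays bounded away from zero in all these regimes.

## 9 Appendix

### 9.1 Standard Facts

For a vector $X\in\mathbb R^k$ with density $f$, let $j(X)=E|\nabla\log f(X)|^2$. Below, $Z$ is an independent standard Gaussian vector.

**(F1)** If $X\in\mathbb R^\nu$ is standard Gaussian and $x=\|E[X|T]\|^2$, then
$$I(X;T)\ge\frac\nu2\log\frac\nu{\nu-x}\ge\frac x2 .$$
This is the Gaussian rate-distortion bound.

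**(F2)** If $R$ is independent of $X$, then $j(X+R)\le j(X)$. By de Bruijn's identity, $h(X+\sigma Z)\le h(X)+\sigma^2j(X)/2$. The score of $Y=T+Z$ is $-E[Z|Y]$.

**(F3)** There is a coupling of $X$ with a standard Gaussian vector $Z_0$ such that
$$E|X-Z_0|^2\le j(X)-2k+E|X|^2.$$
The right side is the Fisher information of $X$ relative to the standard Gaussian law. The claim combines Talagrand's transportation inequality [19] with the Gaussian logarithmic Sobolev inequality [20].

**(F4)** Let $Z$ and $\tilde Z$ be jointly Gaussian standard vectors with cross-covariance $\rho I$. The map $g(\tilde Z)\mapsto E[g(\tilde Z)|Z]$ multiplies the Hermite component of degree $d$ by $\rho^d$.

### 9.2 Proof of Lemma 1

Write $Z=N^{-1/2}\sum_iZ_i$, with independent standard Gaussian $Z_i$. For $A\subseteq[N]=\{1,\dots,N\}$, put
$$T_A=\sum_{i\in A}(V_i+N^{-1/2}Z_i),\qquad X_A=\sum_{i\in A}X_i,\qquad \psi_A=E[X_A|T_A].$$
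Thus $T_{[N]}=Y$. Let $\mathrm{av}_m$ denote the average over sets of size $m$. We first show that
$$\mathrm{av}_m\|\psi_A\|^2\ge mx.\tag{5}$$

Let $\varphi=\psi_{[N]}$, so that $\|\varphi\|^2=Nx$. Let $\varphi_A$ be the conditional expectation of $\varphi$ given the triples $(X_i,V_i,Z_i)$, $i\in A$. By independence, $\varphi_A$ is a function of $T_A$.

In the orthogonal Hoeffding decomposition of $\varphi$, the vector $\varphi_A$ retains the terms indexed by subsets of $A$. The constant term is zero, and a given nonempty set lies in a random $A$ with probability at most $m/N$. Hence $\mathrm{av}_m\|\varphi_A\|^2\le mx$. On the other hand,
$$mx=\mathrm{av}_mE[\varphi\cdot X_A]=\mathrm{av}_mE[\varphi_A\cdot\psi_A].$$
The Cauchy–Schwarz inequality gives (5).

Let $h_m=\mathrm{av}_m\,h(T_A)$ and $h_0=h(N^{-1/2}Z)$. For $i\in A$ and $|A|\ge2$, (F1) gives
$$h(T_A)-h(T_{A\setminus i})=I(X_i,V_i,Z_i;T_A)\ge I(X_i;T_A)\ge\tfrac12\|E[X_i|T_A]\|^2.$$
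We have $\sum_{i\in A}\|E[X_i|T_A]\|^2\ge\|\psi_A\|^2/m$. Averaging over $i$ and $A$ and using (5),
$$h_m-h_{m-1}\ge\frac{x}{2m},\qquad m=2,\dots,N.$$

For $m=1$, we have $h(T_{\{i\}})-h_0\ge I(X_i;T_{\{i\}})$. By (F1), convexity and (5),
$$h_1-h_0\ge\frac\nu2\log\frac\nu{\nu-x}.$$

Finally, the $V_i$ are independent, so $\mathrm{tr}\,\mathrm{Cov}(Y)\le k(1+NP)$. Therefore $h_N-h_0\le\frac k2\log(N+N^2P)$. Summing the increments proves (1). The first term of (1) is at least $x$, which gives $x\le kd_N$. ∎

### 9.3 Proof of Theorem 1

For each standardized coefficient $W_l$ of $S$ in the block, let $x_l=\|E[W_l|Y]\|^2\in[0,1]$. Lemma 1 holds for every $J$, so $\sum_lx_l\le n\kappa d_N$. The distortion is at least the sum of $1-x_l$, weighted by the eigenvalues and divided by $n$. This is smallest when the budget $n\kappa d_N$ is assigned to the largest eigenvalues, and the resulting value is $\tau(\kappa d_N)$. ∎

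### 9.4 Replacing a Group of Sensors by Gaussian Noise

**Lemma 4.** *Let $(V_i,G_i)$, $i=1,\dots,m$, be independent pairs, with $V_i\in\mathbb R^k$ square integrable, and let $0<\theta\le1$. Let $U_i$ be $V_i$ plus independent $\mathcal N(0,\theta I)$ noise. Put*
$$C_i=E\,\mathrm{Cov}(V_i|G_i),\qquad C_i'=E\,\mathrm{Cov}(V_i|G_i,U_i),\qquad B=I+\sum_iC_i'.$$
*Suppose that, for some $a,b\in(0,1]$,*
$$\sum_i\mathrm{tr}(C_i-C_i')\le ak,\qquad\theta^2m\sum_i\mathrm{tr}\,C_i'\le b^2k.\tag{6}$$
*Then, for every independent square integrable vector $R$,*
$$h\Big(\sum_iV_i+Z+R\,\Big|\,G\Big)\ge h(B^{1/2}Z+R)-4k\sqrt{a+3b}.$$

*Proof.* Let $Y=\sum_iV_i+Z$ and $\tilde Y=B^{-1/2}(Y-E[Y|G])$. Since $B\succeq I$,
$$E|\tilde Y|^2=\mathrm{tr}\,B^{-1}\Big(I+\sum_iC_i\Big)\le(1+a)k.\tag{7}$$

**Step 1: Fisher information.** Let $\hat Z=E[Z|Y,G]$. By (F2), the average conditional Fisher information of $\tilde Y$ given $G$ is $F=E[\hat Z\cdot B\hat Z]$. We show that
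$$F\le(1+b)^2k.\tag{8}$$

Take independent standard Gaussian vectors $Z_i'$, and set
$$\tilde Z_i=\sqrt\theta\,Z+\sqrt{1-\theta}\,Z_i',\qquad\tilde U_i=V_i+\sqrt\theta\,\tilde Z_i,\qquad e_i=V_i-E[V_i|G_i,\tilde U_i].$$
For each $i$, the triple $(V_i,G_i,\tilde U_i)$ has the law of $(V_i,G_i,U_i)$, so $\mathrm{Cov}(e_i)=C_i'$.

The vector $Z-\sqrt\theta\tilde Z_i$ is independent of $\tilde Z_i$. Hence $Y-\tilde U_i$ and the $G_l$, $l\ne i$, are jointly independent of $(V_i,G_i,\tilde Z_i)$. It follows that $E[e_i|Y,G]=0$, and so
$$E[\hat Z\cdot e_i]=0.\tag{9}$$

Next, $e_i$ is orthogonal to $\tilde U_i$. Therefore
$$E[e_iZ^T]=\sqrt\theta\,E[e_i\tilde Z_i^T]=-E[e_iV_i^T]=-C_i'.$$
We also have $E[e_i|Z]=E\big[E[e_i|\tilde Z_i]\,\big|\,Z\big]$, and $e_i$ has mean zero. By (F4),
$$E[e_i|Z]=-C_i'Z+\rho_i,\qquad\|\rho_i\|\le\theta\sqrt{\mathrm{tr}\,C_i'},$$
where $\rho_i$ collects the Hermite components of degree at least two. Let $\rho=\sum_i\rho_i$. By Cauchy–Schwarz and (6), $\|\rho\|\le b\sqrt k$.

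Let $\Theta=\sum_i(e_i-E[e_i|Z])$. Given $Z$, its summands are independent and have mean zero. Thus $\Theta$ is uncorrelated with $Z$, and $\mathrm{Cov}(Z+\Theta)\preceq B$. By construction,
$$BZ=Z+\Theta+\rho-\sum_ie_i.$$
Take the inner product with $\hat Z$ and use (9):
$$F=E[\hat Z\cdot(Z+\Theta+\rho)]\le\sqrt F\,\big(\|B^{-1/2}(Z+\Theta)\|+\|\rho\|\big)\le\sqrt F\,(1+b)\sqrt k.$$
This proves (8).

**Step 2: Entropy.** This step follows the Wasserstein continuity argument of Polyanskiy and Wu [16]. Put $\eta=a+3b$. By (F3), (7) and (8), we can couple $\tilde Y$, conditionally on $G$, with a standard Gaussian $Z_0$ so that $E|\tilde Y-Z_0|^2\le\eta k$. Also $F\le4k$.

Let $\tilde R=B^{-1/2}R$, and let $Z'$ be a further standard Gaussian vector, both independent of this coupling. Let $f$ be the conditional density of $L=\tilde Y+\tilde R+\sigma Z'$ given $G$. The function $\log f(y)+|y|^2/(2\sigma^2)$ is convex, so
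$$-\log f(y')\le-\log f(y)-\nabla\log f(y)\cdot(y'-y)+\frac{|y'-y|^2}{2\sigma^2}.$$
Apply this with $y=L$ and $y'=Z_0+\tilde R+\sigma Z'$. Entropy is at most cross-entropy, and $E|\nabla\log f(L)|^2\le F$ by (F2). Hence
$$h(Z_0+\tilde R)\le h(Z_0+\tilde R+\sigma Z')\le h(L|G)+2k\sqrt\eta+\frac{\eta k}{2\sigma^2}.$$
By (F2) again, $h(L|G)\le h(\tilde Y+\tilde R|G)+2k\sigma^2$. With $\sigma^2=\sqrt\eta/2$, the total error is $4k\sqrt\eta$. Adding $\frac12\log\det B$ to both sides completes the proof. ∎

### 9.5 Proof of Lemma 2

We use induction on $N$, for all $p\le p_0$ at once. Put
$$s=p^{1/10}\le2^{-23},\qquad\theta=s^7,\qquad m=\lceil s^{-11}\rceil,\qquad K=\lceil s^{-2}\rceil.$$

**Choice of the side information.** Let $G_i^{(j)}$ consist of $O_i$ and $j$ observations of $V_i$ in independent $\mathcal N(0,\theta I)$ noise. Let $C_i^{(j)}=E\,\mathrm{Cov}(V_i|G_i^{(j)})$. These matrices decrease with $j$, and the average trace of $C_i^{(0)}$ is at most $s^{10}k$. So there is $j\in\{0,\dots,K-1\}$ with
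$$\frac1N\sum_i\mathrm{tr}\big(C_i^{(j)}-C_i^{(j+1)}\big)\le s^{12}k.$$
Write $C_i=C_i^{(j)}$ and $C_i'=C_i^{(j+1)}$. Then $C_i'\preceq\theta I\preceq I$. By the capacity bound for the Gaussian channel,
$$\frac1N\sum_iI(V_i;G_i^{(j+1)}|O_i)\le\frac{Ks^{10}k}{2\theta}\le sk.\tag{10}$$

**Choice of the group.** For a set $A$, let $B_A=I+\sum_{i\in A}C_i'$. Suppose first that $N>m$. Let $A$ be a uniformly random set of size $m$, and let $i$ be uniform outside $A$. Since $C_i'\preceq I$, we have $B_{A\cup i}\preceq2B_A$. Given $A\cup i$, the index $i$ is uniform in that set. Therefore
$$E\,\mathrm{tr}(B_A^{-1}C_i')\le2E\,\mathrm{tr}(B_{A\cup i}^{-1}C_i')\le\frac{2k}{m+1}.$$
Markov's inequality, applied to three quantities with a factor of four each, gives a set $A$ of size $m$ such that
$$\sum_{i\in A}\mathrm{tr}(C_i-C_i')\le4ms^{12}k,\qquad\sum_{i\in A}\mathrm{tr}\,C_i'\le4ms^{10}k,\tag{11}$$
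$$\frac1{N-m}\sum_{i\notin A}\mathrm{tr}(B_A^{-1}C_i')\le\frac{8k}m.\tag{12}$$
If $N\le m$, take $A=[N]$. Then (11) still holds, and no sensors remain outside $A$. This is the base of the induction.

Since $m\le2s^{-11}$, (11) implies (6) for the group $A$, with $a=8s$ and $b=4s$. For $i\in A$, set $G_i=G_i^{(j)}$, and write $B=B_A$.

**The remaining sensors.** By (12), the pairs $(B^{-1/2}V_i,G_i^{(j+1)})$, $i\notin A$, satisfy the hypothesis of the lemma with
$$p'=8/m\le8sp\le2^{-20}p.$$
Thus $\delta(p')\le\delta(p)/2$. The induction hypothesis supplies $G_i$ for $i\notin A$. Let $R=\sum_{i\notin A}V_i$ and $C^{\rm rest}=\sum_{i\notin A}E\,\mathrm{Cov}(V_i|G_i)$. Undoing the scaling, we obtain
$$h(B^{1/2}Z+R\,|\,G_{A^c})\ge\tfrac12\log\det\big(2\pi e(B+C^{\rm rest})\big)-\tfrac12\delta(p)k.$$
This also holds when $A=[N]$, with $R=0$ and $C^{\rm rest}=0$.

Apply Lemma 4 conditionally on $G_{A^c}$. It shows that $h(\sum_iV_i+Z|G)$ is at least the left side above, less $4k\sqrt{20s}\le18k\sqrt s$. Since $B+C^{\rm rest}\succeq I$, we also have
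$$\log\det\Big(I+\sum_{i\in A}C_i+C^{\rm rest}\Big)\le\log\det(B+C^{\rm rest})+8sk.$$
The total error is at most
$$\big(18\sqrt s+4s+\tfrac12\delta(p)\big)k\le\delta(p)k,$$
because $\delta(p)=44\sqrt s$. This proves (3). By (10) and the chain rule, the left side of (2) is at most $sk+\frac12\delta(p)k\le\delta(p)k$. ∎

### 9.6 Proof of Theorem 2

Fix a code and an integer $J$ with $\lambda_J>0$. Let $M$ be a positive diagonal $\nu\times\nu$ matrix, and let $O_i$ be generated from $V_i$. Consider
$$Q_i=\big(V_i,\ MX_i/\sqrt N\big)\in\mathbb R^{k+\nu}.$$
Suppose that the pairs $(Q_i,O_i)$ satisfy the hypothesis of Lemma 2 with parameter $p$, and put $\varepsilon=\delta(p)(k+\nu)$. The resulting variables $G_i$ satisfy
$$\bar I:=\frac1N\sum_iI(X_i;G_i)\le\frac1N\sum_iI(V_i;O_i)+\varepsilon.\tag{13}$$
Define
$$\begin{pmatrix}C&\Gamma^T\\ \Gamma&\Sigma\end{pmatrix}=\sum_iE\,\mathrm{Cov}\big((V_i,X_i/\sqrt N)\,\big|\,G_i\big),\qquad\Phi=\Sigma-\Gamma(I+C)^{-1}\Gamma^T.$$
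Then $0\preceq\Phi\preceq\Sigma\preceq I$ and $\mathrm{tr}\,C\le NkP$.

Let $Y'=MW+Z'$, with $Z'$ an independent standard Gaussian vector. The pair $(Y,Y')$ is $\sum_iQ_i$ plus standard Gaussian noise. Inequality (3) and the Schur complement formula give
$$h(Y,Y'|G)\ge\tfrac12\log\det\big(2\pi e(I+C)\big)+\tfrac12\log\det\big(2\pi e(I+M\Phi M)\big)-\varepsilon.$$
The first term on the right is at least $h(Y|G)$. Also,
$$h(Y'|Y,G)\le h(Y'|Y)\le\tfrac12\log\det\big(2\pi e(I+M\Delta M)\big).$$
Combining these and using $\log\det(I+M\Delta M)\le\mathrm{tr}(M\Delta M)$,
$$\log\det(I+M\Phi M)\le\mathrm{tr}(M\Delta M)+2\varepsilon.\tag{14}$$

**Part (a).** Take $O_i$ constant and $M=(t\Lambda)^{1/2}$, with $t>0$. The hypothesis of Lemma 2 holds if $P\le p$ and $N\ge t\lambda_1/p$. Since $M\Phi M\preceq t\lambda_1I$ and $\log(1+y)\ge y/(1+y)$, (14) gives
$$\mathrm{tr}(\Lambda\Delta)\ge\frac{\mathrm{tr}(\Lambda\Phi)}{1+t\lambda_1}-\frac{2\varepsilon}t.$$

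By (F1) and (13), $\mathrm{tr}(I-\Sigma)\le2\varepsilon$. The block matrix above remains positive semidefinite when $\Sigma$ is replaced by $I$, so $C\succeq\Gamma^T\Gamma$. Hence
$$\Phi\succeq(I+\Gamma\Gamma^T)^{-1}-(I-\Sigma).$$
The matrix $\Gamma\Gamma^T$ has rank at most $k$ and trace at most $NkP$. By the trace rearrangement inequality, $\mathrm{tr}\,\Lambda(I+\Gamma\Gamma^T)^{-1}$ is smallest when the eigenvalues of $\Lambda$ and $\Gamma\Gamma^T$ are paired in decreasing order. Those of $\Gamma\Gamma^T$ then define a feasible allocation in the definition of $D_{\rm lin}(NP)$, so
$$\frac1n\mathrm{tr}\,\Lambda(I+\Gamma\Gamma^T)^{-1}\ge D_{\rm lin}(NP)-\tau(J).$$
Since $\varepsilon/n\le\delta(p)(\kappa+J)$, we conclude that
$$D_N\ge\frac{D_{\rm lin}(NP)-\tau(J)-2\lambda_1\delta(p)(\kappa+J)}{1+t\lambda_1}-\frac{2\delta(p)(\kappa+J)}t.$$
Here $D_{\rm lin}\le\tau(0)<\infty$. Choose first $J$, then $t$, and then $p$.

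**Part (b).** Let $J=\lfloor\kappa\rfloor+1$. The condition $\tau(\kappa)>0$ means that $\lambda_J>0$. Put $g=J-\kappa>0$, so that $\nu-k\ge gn$. Choose $p\le p_0$ with
$$2\delta(p)(\kappa+J)\le\tfrac14g\log2.$$
Let $O_i$ be $V_i$ plus independent $\mathcal N(0,pI)$ noise, and let $M=\sqrt t\,I$. The hypothesis of Lemma 2 holds for $N\ge t/p$. By (13), $2\bar I\le cn$, where
$$c=\kappa\log(1+P/p)+2\delta(p)(\kappa+J)$$
does not depend on $t$, $n$ or $N$.

The Gaussian maximum entropy bound and the concavity of $\log\det$ give $\log\det\Sigma\ge-2\bar I\ge-cn$. Take $t=e^{2c/g}$. Since $\Sigma\preceq I$, at most $gn/2$ eigenvalues of $\Sigma$ are below $1/t$.

The matrix $\Sigma-\Phi$ has rank at most $k$. So $\Phi$ has at least $\nu-k-gn/2\ge gn/2$ eigenvalues that are at least $1/t$. The left side of (14) is therefore at least $\frac12gn\log2$, and
$$t\,\mathrm{tr}\,\Delta\ge\tfrac14gn\log2.$$
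Thus $D_N\ge\lambda_Jg\log2/(4t)$ for all $N\ge t/p$. ∎

### 9.7 Proofs of Lemma 3 and Theorem 3

Sensor $i$ splits its coefficients into $X_i'\in\mathbb R^q$ and $X_i''\in\mathbb R^k$. Let $W'$ and $W''$ be the corresponding normalized sums. For a parameter $\gamma\ge1$, the sensor rounds $\gamma X_i'$ to the nearest integer vector $a_i$ and sends
$$V_i=Aa_i+\gamma X_i''/\sqrt N,$$
where $A$ is a $k\times q$ matrix common to all sensors. With $a=\sum_ia_i$, the collector receives
$$Y=Aa+\gamma W''+Z.$$

The rounding errors are independent, have mean zero, and are bounded by $1/2$. If $a$ is known, the estimates $a/(\gamma\sqrt N)$ of $W'$ and $(Y-Aa)/\gamma$ of $W''$ therefore have mean squared error at most $\gamma^{-2}$ per coordinate. The entries of $a_i$ are independent, with mean zero and second moment at most $4\gamma^2$.

**Lemma 3(a).** Take $q=k$, $\gamma=P^{1/8}$ and $A=\gamma^2I$. The power is at most $5\gamma^6\le P$ for large $P$. Rounding $Y/\gamma^2$ recovers each entry of $a$, except with probability at most $2e^{-\gamma^2/16}$. Clip all estimates to $[-\gamma,\gamma]$.

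If decoding succeeds and the true coordinate lies in this interval, clipping does not increase the error. The complementary event has probability $O(e^{-\gamma^2/16})$. By Cauchy–Schwarz, its contribution to the mean squared error tends to zero. None of these bounds depends on $N$.

**Lemma 3(b).** Put
$$\ell=\log N,\qquad\gamma=N^{r/2},\qquad\alpha=\frac{\sqrt P}{\gamma\ell},\qquad L=\lceil2\gamma\ell\sqrt N\rceil.$$
We choose the entries of $A$ in $[-\alpha,\alpha]$. The power is then at most $4qP/\ell^2+N^{r-1}$. This is at most $P$ for large $N$, since (4) implies $r<\beta/2$.

We claim that $A$ can be chosen so that
$$|Ad|_\infty>4\gamma\ell\quad\text{for all }d\in\mathbb Z^q\text{ with }0<|d|_\infty\le2L.\tag{15}$$
Draw the entries independently and uniformly. If $|d|_\infty=u$, the coordinates of $Ad$ are independent, and each has density at most $1/(2\alpha u)$. There are at most $2q(3u)^{q-1}$ such vectors $d$. So (15) fails with probability at most
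$$\sum_{u=1}^{2L}2q(3u)^{q-1}\Big(\frac{4\gamma\ell}{\alpha u}\Big)^k\le2q\,3^{q-1}\Big(\frac{4\gamma\ell}\alpha\Big)^k(2L)^{q-k}=N^{\frac12[2kr+(q-k)(1+r)-k\beta]+o(1)}.$$
By (4) this tends to zero, which proves the claim.

By Gaussian tail bounds and Hoeffding's inequality, the following event has probability $1-O(e^{-\ell^2/2})$: all entries of $W'$, $W''$ and $Z$ are at most $\ell$ in absolute value, and $|a|_\infty\le L$. On this event $|Y-Aa|_\infty\le2\gamma\ell$. By (15), minimizing $|Y-A\hat a|_\infty$ over integer vectors with $|\hat a|_\infty\le L$ then recovers $a$.

Clip all estimates to $[-\ell,\ell]$. The complementary event contributes $O(\ell^2e^{-\ell^2/4})=o(N^{-r})$ to the mean squared error, so the total is at most $2N^{-r}$ for large $N$. ∎

**Theorem 3.** The first bound is achieved by uncoded transmission. For the other two, fix a large $n$, let $k=\lfloor\kappa n\rfloor$, and apply Lemma 3 to the coefficients of largest variance in the block.

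Part (a) of the lemma gives a limiting distortion of at most $\tau(2k/n)$. For part (b), let $q$ be the largest integer below $(1+\beta)k$. Then $q>k$ for large $n$, and (4) holds for small $r>0$. The limiting distortion is at most $\tau((q+k)/n)$. Now let $n\to\infty$. ∎

### 9.8 Proof of Theorem 5

Take $\nu=n$ in (1). The left side is increasing in $x$, and a code with distortion $D<1$ has $x\ge n(1-D)$. Hence
$$\log\frac1D+(1-D)(H_N-1)\le\kappa\log(N+N^2P).$$
If $D\le1/\log N$, the second term is $\log N-O(1)$, and so $D\ge N^{1-\kappa(2+\beta)-o(1)}$. If $D>1/\log N$, the same bound holds trivially.

For achievability, choose $k/n<\kappa$ close to $\kappa$, and set $q=n-k>k$. Condition (4) becomes $r<(k/n)(2+\beta)-1$. Lemma 3(b) gives $D_N\le2N^{-r}$ for large $N$, and $r$ can be taken arbitrarily close to $\kappa(2+\beta)-1$. ∎

### 9.9 Proof of Corollary 1

Given $\vartheta$, the pairs $(X_i,V_i)$ are independent. The score of $Y$ with respect to $\vartheta$ is $E[\sum_iX_i|Y,\vartheta]$. By Lemma 1, the trace of the Fisher information matrix is at most
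$$\frac{Nk\log(N+N^2P_\vartheta)}{H_N},$$
where $P_\vartheta$ is the average power given $\vartheta$. By Jensen's inequality, its mean is at most $Nk\,d_N$.

The multivariate van Trees inequality [21] states that the Bayes risk is at least $\nu^2$ divided by the sum of this mean trace and the Fisher information of the prior. The latter is $\nu/\sigma^2$. ∎
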